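\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
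\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}

\title{Lieb-Thirring inequalities for anyons\\ at all positive exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lieb-Thirring inequality for anyons was proved by Lundholm and Solovej and extended to every statistics parameter $0<\alpha\le1$ by Lundholm and Seiringer. For fermions it is the case $\gamma=1$ of a family of bounds on sums of $\gamma$th powers of eigenvalues. We prove the whole family, $\gamma>0$, for all anyons, with constant $C(1+\gamma)/(\alpha\gamma^2)$. The eigenvalues are replaced by the chemical potentials at which successive particles become bound. The result follows from a bound of Cwikel-Lieb-Rozenblum type on the number of bound anyons. As bounds uniform in $\alpha$, both are optimal up to the value of $C$. In particular the factor $\gamma^{-2}$ cannot be lowered to the $\gamma^{-1}$ which is valid for fermions.
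\end{abstract}

\section{Introduction}

In the plane, the wave function of identical particles may acquire an arbitrary phase $e^{i\alpha\pi}$ when two of them are exchanged. Such particles are called \emph{anyons}. Leaving out bosons ($\alpha=0$), we may assume by periodicity and complex conjugation that $0<\alpha\le1$, where $\alpha=1$ gives fermions. We describe $N$ anyons by symmetric functions of $x=(\bx_1,\dots,\bx_N)\in\R^{2N}$ and the covariant derivatives
$$
D_j:=-i\nabla_j+\alpha\sum_{k\ne j}\ba(\bx_j-\bx_k),\qquad \ba(\bx):=\bx^\perp/|\bx|^2 .
$$
Let $V\in L^1_{\rm loc}(\R^2)$ be real, and let $w\in L^1_{\rm loc}(\R^2\setminus\{0\})$ be even and non-negative. The case of main interest is $w=0$. We denote by $E_N$ the ground state energy of
\begin{equation}\label{hamiltonian}
H_N=\sum_{j=1}^N\big(D_j^2+V(\bx_j)\big)+\sum_{j<k}w(\bx_j-\bx_k),
\end{equation}
defined through functions supported away from coincidences, and set $E_0:=0$.

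For free fermions, $E_N$ is found by filling the eigenvalues $\lambda_k$ of $-\Delta+V$. Lieb and Thirring \cite{LT} proved that the negative ones satisfy
\begin{equation}\label{LT-fermions}
\sum_k|\lambda_k|^\gamma\ \le\ L_\gamma\int_{\R^2}V_-^{1+\gamma}\qquad\text{for all }\gamma>0 .
\end{equation}
These inequalities get stronger as $\gamma$ decreases, since each implies those with larger exponents \cite{AL}. The best constant for small $\gamma$ was recently identified by Frank and Ivanisvili \cite{FI}; it behaves like $(4\pi e\gamma)^{-1}$.

For anyons there is no one-particle operator, and previous work concerns the total energy, i.e.\ the case $\gamma=1$. Lundholm and Solovej \cite{LSo} proved that $E_N\ge-C\nu^2\int V_-^2$ if $\alpha$ is a reduced fraction with odd numerator and denominator $\nu$. Larson and Lundholm \cite{LL} lowered $\nu^2$ to $\nu$, and Lundholm and Seiringer \cite{LSe} obtained
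\begin{equation}\label{LT-known}
E_N\ \ge\ -\frac C\alpha\int_{\R^2}V_-^2\qquad\text{for all }0<\alpha\le1 .
\end{equation}
See \cite{LQ,GR} for non-abelian and extended anyons.

To formulate \eqref{LT-fermions} for anyons we introduce a chemical potential $-\mu<0$. Let
$$
\cG(\mu):=\inf_{N\ge0}\,(E_N+\mu N),
$$
and let $N(\mu)$ be the largest $N$ at which the infimum is attained. This is a non-increasing function of $\mu$, and the $k$th particle enters at the \emph{threshold}
$$
\mu_k:=\sup\{\mu>0: N(\mu)\ge k\}\qquad(\sup\emptyset:=0).
$$
For free fermions $N(\mu)$ counts the eigenvalues $\le-\mu$, and $\mu_k=|\lambda_k|$. In general $\sum_k\mu_k=-\inf_NE_N$, so that \eqref{LT-known} is the case $\gamma=1$ of our first result.

\begin{thm}[Lieb-Thirring inequalities for anyons]\label{thm:LT}
There is a universal constant $C$ such that for all $0<\alpha\le1$, all $\gamma>0$ and all $V,w$ as above with $V_-\in L^{1+\gamma}(\R^2)$,
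\begin{equation}\label{LT-main}
\sum_{k\ge1}\mu_k^\gamma\ \le\ \frac C\alpha\,\frac{1+\gamma}{\gamma^2}\int_{\R^2}V_-^{1+\gamma}.
\end{equation}
If $\gamma\le1$, the same bound holds with $\mu_k$ replaced by the binding energy of the $k$th particle, $b_k:=\min_{n<k}E_n-\min_{n\le k}E_n$.
\end{thm}

The range of exponents is complete: an arbitrarily weak well binds one particle, so there is no such inequality at $\gamma=0$. The new cases are $0<\gamma<1$. They require control of $N(\mu)$ for small $\mu$, where \eqref{LT-known} only gives a bound of order $1/\mu$. Our second result, from which the first follows by integration, replaces this by a logarithm.

\begin{thm}[Number of bound anyons]\label{thm:count}
Let $0<\alpha\le1$ and $\mu>0$, and assume that
$$
I(\mu):=\int_{\R^2}V_-\,\ln_+^2\frac{2V_-}{\mu}\ <\ \infty .
$$
Then $\cG(\mu)$ is finite and, with a universal constant $C$,
\begin{equation}\label{count-main}
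N\ \le\ \frac C\alpha\,I(\mu)+\frac C\mu\big(E_N+\mu N-\cG(\mu)\big)\qquad\text{for all }N .
\end{equation}
In particular $N(\mu)$ exists, and $N(\mu)\le CI(\mu)/\alpha$.
\end{thm}

Bounds with logarithmic corrections for the one-particle operator are found in \cite{So,KVW}. In view of \eqref{LT-known} one might expect anyons to behave like fermions with about $1/\alpha$ spin states. This would suggest $\gamma^{-1}$ instead of $\gamma^{-2}$ in \eqref{LT-main}, and at most $C/\alpha$ bound anyons for each negative eigenvalue of $-\Delta+V$. Our third result shows that both guesses are wrong.

\begin{thm}[Binding in a shallow well]\label{thm:well}
Let $w=0$. There are constants $c,C,\delta_0>0$ such that, for every $0<\delta\le\delta_0$ and all sufficiently small $\alpha$ (depending on $\delta$), there is a locally bounded potential $V\ge-\delta\chi_{B_1(0)}$ for which
$$
N\big(e^{-C/\delta}\big)\ \ge\ \frac{c}{\alpha\delta}.
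$$
\end{thm}

For such a potential $-\Delta+V$ has at most one negative eigenvalue, by Neumann bracketing. We will deduce that the power $2$ of the logarithm in Theorem~\ref{thm:count} cannot be lowered, and that the best constant $L_\gamma(\alpha)$ in front of the integral in \eqref{LT-main}, for $w=0$, satisfies
\begin{equation}\label{optimal}
c\,\frac{1+\gamma}{\gamma^2}\ \le\ \liminf_{\alpha\to0}\alpha L_\gamma(\alpha)\ \le\ \sup_{0<\alpha\le1}\alpha L_\gamma(\alpha)\ \le\ C\,\frac{1+\gamma}{\gamma^2}
\end{equation}
for all $\gamma>0$. We do not determine sharp numerical constants. Nor do we decide whether, at a \emph{fixed} $\alpha<1$, the constant $L_\gamma(\alpha)$ grows like $\gamma^{-2}$, or whether a compactly supported well can bind infinitely many anyons.

To prove Theorem~\ref{thm:count} we show that a state with too many particles can lower its energy by giving some of them up. This strategy is familiar from the ionization problem \cite{Lieb}. The difficulty for anyons is that a removed particle takes its flux along, which changes the Hamiltonian of all the others. (A related obstruction to localization is pointed out in \cite{AFS}.) We empty a family of disks and round the flux in each of them to a random integer, with mean error zero. The change of energy is then quadratic in the vector potential which carries the error to infinity. We route this vector potential through regions of low density, in such a way that its cost telescopes over the length scales.

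Section~\ref{sec:prelim} contains notation and the local exclusion principle of \cite{LSo,LSe}. In Section~\ref{sec:hardy} we prove a Hardy inequality, which is used in Section~\ref{sec:removal} to remove particles. Theorems~\ref{thm:LT} and~\ref{thm:count} are proved in Section~\ref{sec:LT}, and Theorem~\ref{thm:well} in Section~\ref{sec:well}. The appendix contains an auxiliary mean-field limit, needed only for Theorem~\ref{thm:well}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Unless otherwise stated, $C$ and $c$ denote positive universal constants. We write $r_{jk}:=|\bx_j-\bx_k|$, and $\D$ for the set where some $r_{jk}$, $j\ne k$, vanishes. Disks are open, and $tB$ is the disk $B$ dilated by $t$ about its center.

A function is \emph{admissible} if it is symmetric, Lipschitz and compactly supported in $\R^{2N}\setminus\D$. The quadratic form of \eqref{hamiltonian} is denoted by $\cE$, and $E_N$ is its infimum over normalized admissible functions. By mollification, smooth functions give the same infimum. In Sections~\ref{sec:prelim}--\ref{sec:LT}, $u$ is a normalized admissible function of $N\ge1$ particles, $\rho$ is its one-particle density (so $\int\rho=N$), and
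$$
\langle F\rangle:=\int F|u|^2dx,\qquad n_\Omega:=\int_\Omega\rho,\qquad
T_\Omega:=\sum_j\int\chi_\Omega(\bx_j)|D_ju|^2dx .
$$
We use the diamagnetic inequality $|D_ju|\ge|\nabla_j|u||$. Together with the Cauchy-Schwarz inequality it gives the Hoffmann-Ostenhof bound
\begin{equation}\label{HO}
\int_\Omega|\nabla\sqrt\rho|^2\le T_\Omega .
\end{equation}

\subsection{Local exclusion}

\begin{lem}[Local exclusion principle]\label{lem:exclusion}
Let $\cN_Q$ be the number of particles in a square $Q$. There is a universal $c_0>0$ such that
$$
T_Q\ \ge\ \frac{c_0\alpha}{|Q|}\big\langle\cN_Q(\cN_Q-1)\big\rangle\ \ge\ \frac{c_0\alpha}{|Q|}\big(n_Q^2-n_Q\big).
$$
\end{lem}

\begin{proof}
Let $e_n$ be the Neumann ground state energy of $n$ free anyons on the unit square. By \cite[Lemmas 4.2, 4.3, 4.5 and Remark 4.4],
$$
e_2\ge\frac\alpha3,\qquad e_n\ge c_ne_2\quad(n\ge2),\qquad e_n\ge4\min_{n_1+\dots+n_4=n}\sum_ie_{n_i},
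$$
where $c_n>0$ depends only on $n$. Choose $c_0$ such that $e_n\ge c_0\alpha n^2$ for $2\le n\le22$. This bound extends to $n\ge23$ by induction. Indeed, the minimum is attained with all $n_i<n$, because $e_n>0$. If no $n_i$ equals $1$, use $4\sum n_i^2\ge n^2$. Otherwise at most three $n_i$ differ from $1$, their sum is at least $n-3$, and $\frac43(n-3)^2\ge n^2$.

Now split the configuration space according to which particles lie in $Q$, and gauge away the fluxes of the others, as in \cite[Lemma 8]{LSo}. This gives $T_Q\ge|Q|^{-1}\langle e_{\cN_Q}\rangle$, and hence the first inequality. The second is Jensen's.
\end{proof}

\section{A local Hardy inequality for anyons}\label{sec:hardy}

Let $q:=\lceil1/\alpha\rceil$, so that $1\le\alpha q\le2$. Fix a disk $B$ of radius $R$ and a number $0<\eps\le\frac1{10}$. For a configuration $x$, let $\xi(\by)$ be the largest $s\le\eps R$ such that $B_s(\by)$ contains at most $q$ particles. This is the $(q+1)$st smallest of the distances $|\by-\bx_k|$, cut off at $\eps R$. Hence $\xi$ is $1$-Lipschitz in $\by$, and $\xi_j:=\xi(\bx_j)$ is a $2$-Lipschitz function of $x$, positive outside $\D$. Set
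$$
Y_j:=\frac1{\xi_j}+\alpha\sum_{k:\ 0<r_{jk}<\xi_j}\frac1{r_{jk}} .
$$
In the next lemma, isolated pairs are treated by the Hardy inequality of \cite{LSo} and the remaining ones by a three-particle estimate. A similar splitting is used by Lee and Triay \cite{LeT}.

\begin{lem}[Hardy inequality for near neighbours]\label{lem:hardy}
We have
$$
\sum_j\Big\langle\chi_{3B}(\bx_j)\,\frac{\xi_j}R\,Y_j^2\Big\rangle\ \le\ C\eps\,T_{4B}+\frac{C\,n_{4B}}{\eps R^2}.
$$
\end{lem}

\begin{proof}
For $t\le\eps R$, let $p(t)$ be the expected number of pairs $(j,k)$ with $\bx_j\in3B$ and $0<r_{jk}<t$. Integrate Lemma~\ref{lem:exclusion} over the centers of the axis-parallel squares of side $2t$ that meet $3B$. These squares lie in $4B$, and each of our pairs lies in the square for a set of centers of measure at least $t^2$. Thus
\begin{equation}\label{pairs}
p(t)\le C\alpha^{-1}t^2\,T_{4B}.
\end{equation}

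For $s=2^{-i}\eps R$, $i\ge0$, let $J_s$ be the set of $j$ with $\bx_j\in3B$ and $s\le\xi_j<2s$. It suffices to prove
\begin{equation}\label{one-scale}
\Big\langle\sum_{j\in J_s}Y_j^2\Big\rangle\le CT_{4B}+C\delta_{i,0}\,s^{-2}n_{4B},
\end{equation}
since we can then multiply by $2s/R$ and sum over $i$. Put
$$
K_j:=\{k:0<r_{jk}<s\},\qquad \Sigma_j:=\sum_{k,l\in K_j,\ k\ne l}\frac1{r_{jk}r_{jl}} .
$$
Call a pair $\{j,k\}$ \emph{isolated} if $r_{jk}<s$, its midpoint lies in $\frac72B$, and all other particles are at distance more than $2r_{jk}$ from the midpoint. We claim that, for $j\in J_s$,
\begin{equation}\label{three-terms}
Y_j^2\le C\Big(s^{-2}+\alpha^2\Sigma_j+\alpha^2\!\!\sum_{k:\ \{j,k\}\text{ isolated}}\!\!r_{jk}^{-2}\Big).
\end{equation}
Indeed, $Y_j\le3/s+\alpha\sum_{k\in K_j}r_{jk}^{-1}$, so only the diagonal terms $r_{jk}^{-2}$ of the square need attention. Leaving out one nearest neighbour $k$, they sum to at most $\Sigma_j$. If this $k$ has $r_{jk}<s/3$ and $\{j,k\}$ is not isolated, then a third particle $l$ has $r_{jl}\le\frac52r_{jk}<s$, and $r_{jk}^{-2}\le\frac52\Sigma_j$. This proves \eqref{three-terms}. We now sum its three terms over $j\in J_s$.

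\emph{First term.} For $i=0$ we use $\langle|J_s|\rangle\le n_{4B}$. For $i\ge1$, each $j\in J_s$ has at least $q$ other particles at distance less than $2s$. So $\langle|J_s|\rangle\le p(2s)/q\le Cs^2T_{4B}$.

\emph{Second term.} On $\R^2$ one has $|\by|^{-1}\le C\sqrt{-\Delta}$ \cite{He}, and therefore $|\by|^{-1}|\by'|^{-1}\le C(-\Delta_{\by}-\Delta_{\by'})$. By Sobolev extension and scaling,
$$
\int_{B_s(0)^2}\frac{|f|^2}{|\by||\by'|}\le C\int_{B_s(0)^2}\big(|\nabla f|^2+s^{-2}|f|^2\big).
$$
Note that $|K_j|<q$ for $j\in J_s$. Fix $\bx_j\in3B$ and a set $K$ with $|K|<q$. In the region where $K_j=K$, any two particles of $K$ range freely over $B_s(\bx_j)^2$. Applying the last inequality to $|u|$ in these variables gives
$$
\Big\langle\sum_{j\in J_s}\Sigma_j\Big\rangle\le Cq\int\sum_{j:\ \bx_j\in3B,\ |K_j|<q}\ \sum_{k\in K_j}\big(|D_ku|^2+s^{-2}|u|^2\big)\,dx .
$$
A given $k$ occurs for at most $Cq$ indices $j$, since $B_s(\bx_k)$ is covered by $C$ sets of diameter less than $s$, each containing at most $q$ such $j$. The right side is thus at most $Cq^2T_{4B}+Cqs^{-2}p(s)\le C\alpha^{-2}T_{4B}$.

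\emph{Third term.} Fix the midpoint of $\{j,k\}$ and all other particles. The pair is then isolated exactly when $(\bx_j-\bx_k)/2$ lies in a certain disk about the origin, and on this disk the pair encloses no other particle. The magnetic Hardy inequality with symmetry \cite[Lemma 2]{LSo}, applied with flux $2\pi\alpha$ as in the proof of \cite[Theorem 4]{LSo}, states that on this disk
$$
4\alpha^2\int\frac{|u|^2}{r_{jk}^2}\le\int|(D_j-D_k)u|^2\le2\int\big(|D_ju|^2+|D_ku|^2\big).
$$
The members of an isolated pair lie in $4B$ and are each other's unique nearest neighbours. So each particle is in at most one isolated pair, and the third term contributes at most $CT_{4B}$. This proves \eqref{one-scale}.
\end{proof}

\section{A removal principle for anyons}\label{sec:removal}

Fix $\mu>0$ and set $U:=(V+\mu/2)_-$, so that $V+\mu\ge\mu/2-U$. In this section we assume that $\cG(\mu)$ is finite, and denote the excess energy of $u$ by
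$$
X:=\cE(u)+\mu N-\cG(\mu)\ \ge\ 0 .
$$
Let $B_i=B_{R_i}(\bc_i)$ be finitely many disks such that the disks $4B_i$ are disjoint. We call a function $Z\ge0$ a \emph{flux bound} for them if the following holds. For any real numbers $\phi_i$ there is a random smooth vector field $\be$ on $\R^2$, with finitely many realizations, such that $\curl\be$ is compactly supported in $\bigcup_iB_i$ and
\begin{equation}\label{flux-bound}
\frac1{2\pi}\int_{B_i}\curl\be\in\phi_i+\Z,\qquad \mathbb{E}\,\be=0,\qquad |\be|^2\rho\le Z\rho\quad\text{a.e.}
\end{equation}

\begin{lem}[Removal principle]\label{lem:removal}
If $Z$ is a flux bound and $0<\eps\le\frac1{10}$, then
$$
\sum_i\Big(T_{B_i}+\frac\mu2n_{B_i}\Big)\le X+\int Z\rho+\sum_i\Big(\int_{4B_i}U\rho+C\eps\,T_{4B_i}+\frac{C\,n_{4B_i}}{\eps R_i^2}\Big).
$$
\end{lem}

\begin{proof}
\emph{Step 1: the cut-off.} We use localization in Fock space (see \cite{Lew}), but with a transition layer whose width depends on the configuration. Let $\tau\in[1,2]$. If $\bx_j\in3B_i$, define $\xi_j$ and $Y_j$ as in Section~\ref{sec:hardy} with $B=B_i$, and set
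$$
d_j:=|\bx_j-\bc_i|-\tau R_i,\qquad \theta_j:=\frac\pi2\min\Big\{1,\frac{6(d_j)_+}{\xi_j}\Big\},\qquad \chi_j:=\chi_{\{0<d_j<2\xi_j\}} .
$$
If $\bx_j$ is in none of the $3B_i$, set $\theta_j:=\pi/2$ and $\chi_j:=0$. The $\theta_j$ are locally Lipschitz outside $\D$, and a.e.
\begin{equation}\label{grad-theta}
\sum_j|\nabla_j\theta_k|^2\le C\chi_k\,\xi_k^{-2}\le C\chi_kY_k^2 .
\end{equation}
For a set $A\subseteq\{1,\dots,N\}$ of particles to be kept, put
$$
u_A:=u\,\prod_{j\in A}\sin\theta_j\prod_{k\notin A}\cos\theta_k,\qquad\text{so that}\quad\sum_A|u_A|^2=|u|^2 .
$$
This function is symmetric in the kept particles. Where $u_A\ne0$, the kept particles lie outside the \emph{holes} $\tau B_i$, and each removed particle satisfies $d_k<\xi_k/6$.

\emph{Step 2: moving the removed fluxes into the holes.} Fix $A$ and the positions of the removed particles, such that $u_A\not\equiv0$. Up to a null set, $d_k\neq0$ for all $k\notin A$. If $d_k>0$, let $\bx_k'$ be obtained by moving $\bx_k$ a distance $2d_k$ towards the center of its hole. The field $\ba(\cdot-\bx_k')-\ba(\cdot-\bx_k)$ is the gradient of a bounded single-valued angle outside the segment $[\bx_k,\bx_k']$. Multiply this angle by a smooth cut-off which vanishes on $B_{5d_k/2}(\bx_k)$ and equals $1$ outside $B_{3d_k}(\bx_k)$, and subtract the gradient of the product from the field. The resulting field $\bb_k$ vanishes outside $B_{3d_k}(\bx_k)$, and
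$$
\curl\bb_k=2\pi(\delta_{\bx_k'}-\delta_{\bx_k}),\qquad |\bb_k(\by)|\le\frac C{|\by-\bx_k|}\quad\text{outside the holes}.
$$
Let $\bb:=\alpha\sum\bb_k$, summed over the removed particles with $d_k>0$. Suppose that $u_A(x)\ne0$ and $\bb_k(\bx_j)\ne0$ for some $j\in A$. Then $r_{jk}\le3d_k<\xi_k/2$. Hence $\xi_j>\xi_k/2>r_{jk}$ and $0<d_j\le4d_k<2\xi_j$. This shows that
\begin{equation}\label{b-bound}
|\bb(\bx_j)|\le C\chi_jY_j\qquad\text{for }j\in A,\text{ wherever }u_A\ne0 .
\end{equation}

\emph{Step 3: rounding the fluxes.} Let $-\phi_i$ be $\alpha$ times the number of removed particles in $3B_i$, and let $\be$ be as in \eqref{flux-bound}. Consider the field
$$
\alpha\sum_{k\notin A}\ba(\cdot-\bx_k)+\bb+\be
$$
on a neighbourhood of the complement of the holes, with the removed points deleted. There it is smooth and curl-free, and all its periods lie in $2\pi\Z$. So it equals $-i\bar g\nabla g$ for a smooth function $g$ with $|g|=1$. The function $v:=u_A\prod_{j\in A}g(\bx_j)$ is admissible as a function of the kept particles, and therefore
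$$
\cE(v)+\mu|A|\,\|v\|^2\ge\cG(\mu)\|v\|^2 .
$$
(For $A=\emptyset$ this says $\cG(\mu)\le0$.) The $j$th covariant derivative of $v$, as a wave function of $|A|$ anyons, has modulus $|(D_j+\bb(\bx_j)+\be(\bx_j))u_A|$. Taking the expectation over $\be$ removes the terms linear in $\be$. We then integrate over the removed particles and sum over $A$. Since $w\ge0$, we obtain
\begin{multline}\label{after-rounding}
\cG(\mu)\le\sum_j\int\sum_{A\ni j}|(D_j+\bb(\bx_j))u_A|^2dx+\int Z\rho\\
+\Big\langle\sum_j\sin^2\theta_j\,(V(\bx_j)+\mu)+\sum_{j<k}w(\bx_j-\bx_k)\Big\rangle .
\end{multline}

\emph{Step 4: the error terms.} For $A\ni j$ write $u_A=f_A\sin\theta_j\,u$. The $f_A$ are real, $\sum_{A\ni j}f_A^2=1$, and $\sum_{A\ni j}|\nabla_jf_A|^2=\sum_{k\ne j}|\nabla_j\theta_k|^2$. Hence
$$
\sum_{A\ni j}|D_ju_A|^2\le|D_j(\sin\theta_j\,u)|^2+\sum_{k\ne j}|\nabla_j\theta_k|^2|u|^2 .
$$
Where $\chi_j=0$, both $\nabla_j\theta_j$ and $\bb(\bx_j)u_A$ vanish a.e. Where $\chi_j=1$ we use the triangle inequality. By \eqref{grad-theta} and \eqref{b-bound}, the first term on the right of \eqref{after-rounding} is then at most
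$$
\sum_j\int\sin^2\theta_j|D_ju|^2dx+C\mathcal R_\tau,\qquad
\mathcal R_\tau:=\sum_j\int\chi_j\big(|D_ju|^2+Y_j^2|u|^2\big)dx .
$$
Subtracting \eqref{after-rounding} from $\cE(u)+\mu N=\cG(\mu)+X$ gives
$$
\sum_j\int\cos^2\theta_j\Big(|D_ju|^2+\big(\tfrac\mu2-U(\bx_j)\big)|u|^2\Big)dx\le X+\int Z\rho+C\mathcal R_\tau .
$$
Here $\cos^2\theta_j$ equals $1$ if $\bx_j\in\bigcup_iB_i$, and $0$ if $\bx_j\notin\bigcup_i3B_i$. Finally we average over $\tau$. Neither $\xi_j$ nor $Y_j$ depends on $\tau$, and $\int_1^2\chi_j\,d\tau\le2\xi_j/R_i\le2\eps$ for $\bx_j\in3B_i$. Lemma~\ref{lem:hardy} completes the proof.
\end{proof}

\section{Lieb-Thirring inequalities at all positive exponents}\label{sec:LT}

Assume that $I(\mu)<\infty$. Let $0<\eps\le\frac1{10}$ and $m\ge1$ be parameters, to be fixed later, and put $L:=(m/\mu)^{1/2}$. Until they are fixed, the constants $C$ do not depend on them. Consider the dyadic squares $Q$ with side lengths $\ell_Q=2^{-k}L$, $k\ge0$, and let $B_Q\supset Q$ be the concentric disk of radius $\ell_Q$. We call $Q$ \emph{heavy} if
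$$
\int_{100B_Q}U\,\ln_+\frac{|Q|U}\eps\ >\ \eps ,
$$
and denote the set of heavy squares by $\cH$. A \emph{leaf} is a square which is not heavy, and which either has side $L$ or has a heavy parent. For leaves we write $Q\sim Q'$ if $4B_Q$ meets $4B_{Q'}$, which includes the case $Q=Q'$. Coverings adapted to an Orlicz norm of the potential go back to \cite{So}.

\begin{lem}[Covering]\label{lem:covering}
\textup{(i)} $|\cH|\le C_{\eps,m}I(\mu)$, where $C_{\eps,m}$ depends only on $\eps$ and $m$.

\textup{(ii)} The leaves tile the plane, and $Q\sim Q'$ implies $\ell_{Q'}\le2\ell_Q$. In particular, each leaf is related to at most a universal number $d_0$ of leaves.

\textup{(iii)} For every leaf, $\int_{4B_Q}U\rho\le C\eps\big(T_{4B_Q}+n_{4B_Q}/|Q|\big)$.
\end{lem}

\begin{proof}
The disks $100B_Q$ of one generation have bounded overlap, so
$$
|\cH|\le\frac C\eps\int U\sum_{k\ge0}\ln_+\frac{4^{-k}mU}{\eps\mu}.
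$$
The integrand vanishes unless $2V_-/\mu>1+2\eps/m$, and on that set it is at most $C_{\eps,m}V_-\ln^2(2V_-/\mu)$. This proves (i).

If $Q$ is heavy, $\ell_{Q'}\ge2\ell_Q$, and the centers are at most $50\ell_{Q'}$ apart, then $100B_Q\subseteq100B_{Q'}$ and $Q'$ is heavy. So parents of heavy squares are heavy, and by (i) the leaves tile the plane. If two leaves $Q\sim Q'$ had $\ell_{Q'}\ge4\ell_Q$, the same observation applied to the parent of $Q$ would make $Q'$ heavy. This proves (ii).

Trudinger's inequality \cite{Tr} states that $\int_{4B_Q}e^{cf^2}\le C|Q|$ if $f$ is real and $\int_{4B_Q}(|\nabla f|^2+f^2/|Q|)=1$. Using $st\le s\ln_+s+e^t$ with $s=|Q|U/\eps$ and $t=cf^2$, we get $\int_{4B_Q}Uf^2\le C\eps$. Take $f$ proportional to $\sqrt\rho$ and use \eqref{HO} to obtain (iii).
\end{proof}

We now arrange the leaves in a binary tree. Choose a square $P_0$ of side $2^KL$, $K\ge1$, which is a union of dyadic squares of side $L$ and contains the support of $\rho$ in the interior of its left half. Starting from $P_0$, cut each square vertically into two equal rectangles and each rectangle horizontally into two squares, stopping at the leaves. This gives a finite tree $\T$. From now on we only consider leaves in $P_0$, since the others have $T_Q=n_Q=0$.

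For a node $P$ which is not a leaf, let $P^\flat$ be a child of $P$ with the smaller value of $\int\rho$. For a leaf, let $P^\flat:=P$. For a set $\cS$ of leaves, let $\T(\cS)$ be the set of nodes that contain a member of $\cS$.

\begin{lem}[Transport of flux]\label{lem:flux}
Let $\cS$ be a set of leaves whose disks $4B_Q$ are disjoint. Then
$$
Z:=C\sum_{P\in\T(\cS)}\frac{\chi_{P^\flat}}{|P|}
$$
is a flux bound for the disks $B_Q$, $Q\in\cS$.
\end{lem}

\begin{proof}
Let $\varphi_P$ be a smooth function of integral one supported in the interior of $P^\flat$, obtained from a fixed function by rescaling the two coordinates. Let $\hat P$ be the parent of $P\neq P_0$. Either $P^\flat\subseteq\hat P^\flat$, or these two rectangles share a boundary segment, because consecutive cuts are perpendicular. So the interior of $P^\flat\cup\hat P^\flat$ is connected, and it contains the support of a smooth field $\be_P$ with
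$$
\curl\be_P=2\pi(\varphi_P-\varphi_{\hat P}),\qquad|\be_P|\le C|P|^{-1/2}.
$$
The constant is universal since there are only finitely many configurations up to translation and dilation. For the root, $P_0^\flat$ is the right half, and we take $\be_{P_0}(\by):=(0,2\pi\int_{-\infty}^{y_1}\varphi_{P_0}(t,y_2)dt)$. This field has curl $2\pi\varphi_{P_0}$ and vanishes on the support of $\rho$.

Enumerate $\cS=\{Q_1,Q_2,\dots\}$ in depth-first order, so that the members of $\cS$ in any node have consecutive indices. Given the numbers $\phi_i$, choose random variables $t_i\in\phi_1+\dots+\phi_i+\Z$ with $|t_i|\le1$ and mean zero; two values suffice for each. With $t_0:=0$, set
$$
\be:=\sum_i(t_i-t_{i-1})\sum_{P\supseteq Q_i}\be_P .
$$
Then $\mathbb E\,\be=0$ and $\curl\be=2\pi\sum_i(t_i-t_{i-1})\varphi_{Q_i}$, as required. The total coefficient of $\be_P$ telescopes, so its modulus is at most $2$, and it vanishes unless $P\in\T(\cS)$. Hence $|\be|\le C\sum_{P\in\T(\cS)}|P|^{-1/2}\chi_{P^\flat}$ on the support of $\rho$. At almost every point this sum has at most one term from each generation, and so it is at most $C$ times its largest term. Squaring gives the claim.
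\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We first check that $\cG(\mu)$ is finite. Summing Lemma~\ref{lem:covering}(iii) over the leaves, we find for $\eps$ below a universal constant that
$$
\cE(u)+\mu N\ge\frac12\sum_Q\Big(T_Q+\mu n_Q-\frac{n_Q}{|Q|}\Big).
$$
The terms with $\ell_Q=L$ are non-negative. There are finitely many others, and each is bounded below independently of $u$ and $N$ by Lemma~\ref{lem:exclusion}.

Any set $\cS$ of leaves splits into $d_0$ subsets, in each of which the disks $4B_Q$ are disjoint. We apply Lemmas~\ref{lem:removal}--\ref{lem:flux} to each subset and add the results:
\begin{equation}\label{any-set}
\sum_{Q\in\cS}(T_Q+\mu n_Q)\le CX+C\sum_{Q\in\cS}\sum_{Q'\sim Q}\Big(\eps T_{Q'}+\frac{n_{Q'}}{\eps|Q'|}\Big)+C\sum_{P\in\T(\cS)}\frac{n_{P^\flat}}{|P|}.
\end{equation}
We shall use this for the level sets of a weight that depends on $\rho$.

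Let $\cI$ be the set of nodes of area at most $L^2$ which are not leaves. These are heavy squares and their halves, so $|\cI|\le3|\cH|$. If $P$ has children $P'$ and $P''$, then
$$
\tfrac12\sqrt{n_{P^\flat}}\le\sqrt{n_{P'}}+\sqrt{n_{P''}}-\sqrt{n_P}.
$$
Summed over $\cI$, the right side telescopes. It is at most $\sum\sqrt{n_Q}$, taken over the leaves with $\ell_Q<L$, of which there are at most $4|\cH|$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{telescope}
S:=\sum_{P\in\cI}\big(1+\sqrt{\alpha n_{P^\flat}}\big)\le3|\cH|+4\sqrt{\alpha N|\cH|}.
\end{equation}
Let $d(Q,Q')$ be the graph distance for the relation $\sim$, and define
$$
F^0_Q:=\sum_{P\in\cI,\ P\supset Q}\frac{1+\sqrt{\alpha n_{P^\flat}}}{|P|},\qquad
F_Q:=\sum_{Q'}\frac{F^0_{Q'}}{(8d_0)^{d(Q,Q')}},\qquad W_Q:=\frac1{L^{-2}+F_Q}.
$$
We have $\sum_Q|Q|F_Q^0=S$. There are at most $d_0^k$ leaves at distance $k$ from $Q'$, each of area at most $4^k|Q'|$. Hence
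\begin{equation}\label{F-sum}
\sum_Q|Q|F_Q\le2S .
\end{equation}
Moreover $W_Q\le8d_0W_{Q'}$ if $Q\sim Q'$, and $F_Q\ge F_Q^0$ gives
$$
W_Q\le\min\{L^2,2|Q|\},\qquad W_Q\sqrt{\alpha n_{P^\flat}}\le|P|\quad\text{if }Q\subset P\in\cI .
$$

Apply \eqref{any-set} to $\cS=\{Q:W_Q>t\}$ and integrate over $0<t<L^2$. This yields
$$
\sum_QW_Q(T_Q+\mu n_Q)\le CL^2X+C\eps\sum_QW_QT_Q+\frac{CN}\eps+C\sum_{P\in\T}\frac{n_{P^\flat}}{|P|}\max_{Q\subseteq P}W_Q .
$$
In the last sum, the leaves contribute at most $2N$. The nodes of area $2^iL^2$, $i\ge1$, contribute at most $2^{-i}N$. The nodes in $\cI$ contribute at most $S/\alpha$. We now fix $\eps$ as a universal constant, small enough to absorb the kinetic term on the right, and get
\begin{equation}\label{upper}
\sum_QW_Q(T_Q+\mu n_Q)\le C\big(L^2X+N+S/\alpha\big).
\end{equation}

On the other hand, by Lemma~\ref{lem:exclusion} and completion of the square,
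$$
T_Q\ge mF_Qn_Q-\frac{m^2|Q|F_Q^2}{4c_0\alpha}-\frac{c_0n_Q}{|Q|}.
$$
Since $\mu=mL^{-2}$ and $W_QF_Q\le1$, this and \eqref{F-sum} show that the left side of \eqref{upper} is at least $(m-2c_0)N-m^2S/(2c_0\alpha)$. The constant in \eqref{upper} does not depend on $m$. Fixing $m$ as a large universal constant, we conclude that $N\le C(X/\mu+S/\alpha)$. By \eqref{telescope},
$$
N\le C\big(X/\mu+|\cH|/\alpha\big).
$$
Now use Lemma~\ref{lem:covering}(i) and let $\cE(u)$ tend to $E_N$. This proves \eqref{count-main}. In particular $E_N+\mu N\to\infty$, so that $N(\mu)$ exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LT}]
The integral $I(\mu)$ is finite for every $\mu>0$ and tends to zero as $\mu\to\infty$. Thus $N(\mu)$ is finite, and it vanishes for large $\mu$. The function $\cG$ is concave, hence continuous, and $\cG'=N(\cdot)$ a.e. Consequently
\begin{equation}\label{G-sum}
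-\cG(\mu)=\sum_k(\mu_k-\mu)_+ .
\end{equation}
For $\gamma\le1$, Theorem~\ref{thm:count} and Fubini's theorem give
$$
\sum_k\mu_k^\gamma=\gamma\int_0^\infty\mu^{\gamma-1}N(\mu)\,d\mu\le\frac{C\gamma}\alpha\int_0^\infty\mu^{\gamma-1}I(\mu)\,d\mu=\frac C\alpha\,\frac{2^{1+\gamma}}{\gamma^2}\int V_-^{1+\gamma}.
$$
For $\gamma>1$ we argue as in \cite{AL}. The thresholds of $V+\mu$ are $(\mu_k-\mu)_+$, so the case $\gamma=1$ gives $-\cG(\mu)\le C\alpha^{-1}\int(V_--\mu)_+^2$. Hence
\begin{equation}\label{AL}
\sum_k\mu_k^\gamma=-\gamma(\gamma-1)\int_0^\infty\mu^{\gamma-2}\cG(\mu)\,d\mu\le\frac{2C}{\alpha(1+\gamma)}\int V_-^{1+\gamma}.
\end{equation}

It remains to treat the binding energies $b_k\ge0$. Let $N'<N''$ be consecutive values of $N(\cdot)$, and let $\mu^*$ be the point where it jumps between them. Then $\mu_k=\mu^*$ for $N'<k\le N''$. By continuity of $\cG$, both $N'$ and $N''$ minimize $E_N+\mu^*N$. In particular $E_N=\min_{n\le N}E_n$ for both, and so
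$$
\sum_{N'<k\le N''}b_k=E_{N'}-E_{N''}=(N''-N')\mu^* .
$$
For $\gamma\le1$, concavity gives $\sum b_k^\gamma\le\sum\mu_k^\gamma$ over this range of $k$. If $N(\cdot)$ has a largest value, then this value minimizes $E_N$, and all later $b_k$ vanish.
\end{proof}

\section{A shallow well that binds many anyons}\label{sec:well}

In this section $w=0$. Let $\Omega$ be a bounded, smooth, simply connected domain. Let $\cV$ be a real function on $\Omega$ such that
\begin{equation}\label{V-class}
\cV\ \text{is bounded below and}\ \cV\dist(\cdot,\partial\Omega)^2\ \text{is bounded}.
\end{equation}
With $\bA[\sigma]:=\ba*\sigma$, consider the Chern-Simons-Schr\"odinger functional
$$
\cF(\psi):=\int_\Omega\Big(\big|(-i\nabla+\bA[|\psi|^2])\psi\big|^2+2\pi|\psi|^4+\cV|\psi|^2\Big).
$$
It is continuous on $H^1_0(\Omega)$, by the Sobolev inequality and Hardy's inequality at the boundary. Ataei, Lundholm and Girardot \cite{ALG} obtained it as the limiting energy of trial states for almost-bosonic anyons. We need the following statement, which is proved in the appendix.

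\begin{prop}[Almost-bosonic limit]\label{prop:limit}
Let $\cV_\alpha:=\min\{\cV,1/\alpha\}$ on $\Omega$ and $\cV_\alpha:=(1+|\bx|^2)/\alpha$ elsewhere, and let $E_N[\cV_\alpha]$ be the ground state energy with this potential. If $\alpha\to0$ and $\alpha N\to\beta\in(0,\infty)$, then
$$
\alpha E_N[\cV_\alpha]\ \to\ \inf\big\{\cF(\psi):\psi\in H_0^1(\Omega),\ \|\psi\|_2^2=\beta\big\}.
$$
\end{prop}

We shall prescribe a density of large mass and then find a potential for which it is optimal. The next lemma adapts the decoupling of Lassoued and Mironescu \cite{LM}, and the use of a stream function for the current as in \cite{CR}, to a self-generated field.

\begin{lem}[Prescribed density]\label{lem:density}
Let $0<h_0\in C^{1,1}_{\rm loc}(\Omega)$, with $h_0/\dist(\cdot,\partial\Omega)$ bounded, and put $\sigma_0:=h_0^2$. Let $M\in C^1(\Omega)$ be a weak solution of
$$
\diver(\sigma_0^{-1}\nabla M)=2\pi\sigma_0\qquad\text{with}\quad-\sigma_0/2\le M\le0 .
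$$
Put $\bv:=\sigma_0^{-1}\nabla^\perp M$, and assume that
\begin{equation}\label{V-def}
\cV:=\frac{\Delta h_0}{h_0}-|\bv|^2-4\pi\sigma_0+4\pi M
\end{equation}
satisfies \eqref{V-class}. Then for all $\psi\in H^1_0(\Omega)$,
$$
\cF(\psi)\ \ge\ \inf_{H^1_0(\Omega)}\cF+2\pi\int_\Omega\big(|\psi|^2-\sigma_0\big)^2 .
$$
\end{lem}

\begin{proof}
Since $\curl\bv=2\pi\sigma_0$, we have $\bv=\bA[\sigma_0]+\nabla\vartheta$ on $\Omega$ for some real $\vartheta$. By density it suffices to consider $\psi=h_0e^{i\vartheta}f$ with $f\in C_0^\infty(\Omega)$. Put
$$
\sigma:=|\psi|^2,\qquad \Pi:=-i\nabla+\bA[\sigma-\sigma_0],\qquad \bj:=\operatorname{Re}(\bar f\,\Pi f).
$$
After an integration by parts, the kinetic term of $\cF(\psi)$ becomes
$$
\int|(\Pi+\bv)(h_0f)|^2=\int\Big(\sigma_0|\Pi f|^2+2\nabla^\perp M\cdot\bj+\Big(|\bv|^2-\frac{\Delta h_0}{h_0}\Big)\sigma\Big).
$$
Here $\int\nabla^\perp M\cdot\bj=-\int M\curl\bj$, and
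$$
\curl\bj=2\operatorname{Im}(\overline{\Pi_1f}\,\Pi_2f)+2\pi(\sigma-\sigma_0)\sigma/\sigma_0 .
$$
Inserting \eqref{V-def} and collecting terms, we find with $F_0:=\int(4\pi M\sigma_0-2\pi\sigma_0^2)$ that
$$
\cF(\psi)=F_0+\int\Big(\sigma_0|\Pi f|^2-4M\operatorname{Im}(\overline{\Pi_1f}\,\Pi_2f)\Big)+2\pi\int\Big(1-\frac{2M}{\sigma_0}\Big)(\sigma-\sigma_0)^2 .
$$
The first integrand lies between $0$ and $2\sigma_0|\Pi f|^2$, and $1\le1-2M/\sigma_0\le2$. Both integrals tend to zero if $f$ runs through standard cut-off functions increasing to $1$. Hence $F_0=\inf\cF$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:well}]
Let $a>0$ be small and $\Lambda:=\ln(1/a)$. The constants below, including those implied by $\asymp$, do not depend on $a$.

\emph{Step 1: the density.} The map $\Phi(\zeta):=(1+a-\zeta)^{-2}$ is univalent near the closed unit disk in $\C$. Let $\Omega$ be the image of the unit disk. With $r:=|\zeta|$, the Jacobian $J:=|\Phi'|^2=4|1+a-\zeta|^{-6}$ satisfies $c\le J\le4(1+a-r)^{-6}$. Define
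$$
g:=\begin{cases}\ln(1/r),&r\ge a,\\ \Lambda+\frac12(1-r^2/a^2),&r\le a,\end{cases}\qquad h:=\frac{g^2}{1+g},\qquad s:=\max\{r,a\},\qquad d:=s(1-r).
$$
Then $h\in C^{1,1}$, and since $g/(1+g)\asymp1-r$ and $|\nabla g|\le1/s$,
\begin{equation}\label{h-facts}
h\asymp(1-r)^2(1+g),\qquad|\nabla\ln h|\le C/d,\qquad s(1+g)^3\le C .
\end{equation}
Put $\kappa:=d^{-2}(1+g)^{-4}\ge c$. Direct differentiation gives
\begin{equation}\label{laplace-h}
\frac{\Delta h}h=\frac2{r^2g^2(1+g)^2}\asymp\kappa\quad(r>a),\qquad\frac{\Delta h}h\ge-\frac4{a^2\Lambda}\quad(r<a).
\end{equation}
For a small constant $0<\eta\le1$, define $h_0$ by $h_0\circ\Phi=\sqrt\eta\,h$. On the sector $\zeta=1-te^{i\phi}$, $a<t<\frac12$, $|\phi|<\frac\pi4$, we have $h^2J\ge ct^{-2}$. Therefore
\begin{equation}\label{mass}
\beta_0:=\int_\Omega\sigma_0=\eta\int_{r<1}h^2J\ \ge\ c\eta\Lambda .
\end{equation}

\emph{Step 2: the stream function.} Writing $M\circ\Phi=\eta^2M_1$, we have to solve
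\begin{equation}\label{M-equation}
\diver(h^{-2}\nabla M_1)=2\pi h^2J
\end{equation}
on the unit disk. The radial function
$$
\bar M(r):=8\pi\int_r^1\frac{h(t)^2}t\int_0^t\frac{h(t')^2\,t'}{(1-t')^6}\,dt'\,dt
$$
satisfies $-\diver(h^{-2}\nabla\bar M)\ge2\pi h^2J$. Since $h\le C(1-r)^2\ln(e/r)$, we have $0\le\bar M\le C(1-r)^4$. Solve \eqref{M-equation} with zero boundary values on concentric disks exhausting the unit disk. By the maximum principle these solutions lie between $-\bar M$ and $0$. By interior regularity, a subsequence converges to a solution $M_1\in C^1$ with the same bounds.

Equation \eqref{M-equation} reads $\Delta M_1-2\nabla\ln h\cdot\nabla M_1=2\pi h^4J$. On the disk of radius $d/2$ about $\zeta$, each of $s$, $1-r$ and $1+g$ is constant up to a bounded factor. The interior gradient estimate on this disk and \eqref{h-facts} give
$$
|\nabla M_1|\le Cd^{-1}(1-r)^4+Cd\,(1-r)^2(1+g)^4\le Cd^{-1}(1-r)^4 .
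$$

\emph{Step 3: the potential.} Regarding functions on $\Omega$ as functions of $\zeta$, we obtain from Step 2 and \eqref{h-facts}
$$
J|\bv|^2=\eta^2h^{-4}|\nabla M_1|^2\le C\eta^2\kappa,\qquad J\sigma_0\le C\eta\kappa,\qquad|M|\le C\eta\sigma_0 .
$$
So the potential \eqref{V-def} satisfies $|J\cV-\Delta h/h|\le C\eta\kappa$. We fix $\eta$, independently of $a$, so small that $|M|\le\sigma_0/2$ and that $J\cV\asymp\kappa$ for $r>a$; see \eqref{laplace-h}. Then all hypotheses of Lemma~\ref{lem:density} hold, and
$$
\cV\ge ca^6\quad(r>a),\qquad\cV\ge-\frac C{a^2\Lambda}\quad(r<a).
$$
Let $\mu:=a^7$ and $V:=\cV_\alpha-\mu$. For small $a$ we get $V\ge-Ca^{-2}\Lambda^{-1}\chi_B$, where $B\supseteq\Phi(\{r<a\})$ is a disk of radius $C_1a$, with $C_1\ge1$.

\emph{Step 4: the number of particles.} By Proposition~\ref{prop:limit}, $\limsup_{\alpha\to0}\alpha\cG(\mu)\le\inf\cF$. Suppose that $\alpha N(\mu)\to\beta<\beta_0$ along a sequence $\alpha\to0$. Then Proposition~\ref{prop:limit}, Lemma~\ref{lem:density} and the Cauchy-Schwarz inequality give
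$$
\liminf\alpha\cG(\mu)\ge\inf\cF+2\pi(\beta_0-\beta)^2/|\Omega| .
$$
(If $\beta=0$, then $\liminf\alpha\cG(\mu)\ge0=\cF(0)$ because $\cV$ is bounded below, and the same bound follows.) This is a contradiction. By \eqref{mass}, $N(\mu)\ge c\Lambda/\alpha$ for all small $\alpha$.

Finally, translate and dilate $B$ to the unit disk. This multiplies $V$ and $\mu$ by $(C_1a)^2$. We obtain a potential $V\ge-C_2\Lambda^{-1}\chi_{B_1(0)}$ with $N(e^{-9\Lambda})\ge c\Lambda/\alpha$, and it remains to take $\Lambda=C_2/\delta$.
\end{proof}

\begin{cor}[Optimality]
Theorem~\ref{thm:count} is false if $\ln_+^2$ is replaced by $\ln_+^p$ with $0<p<2$. Moreover \eqref{optimal} holds, and $L_\gamma(\alpha)\ge c\,\alpha^{-1}(1+\gamma)^{-1}$ for all $\alpha$ and $\gamma$.
\end{cor}

\begin{proof}
For the potentials of Theorem~\ref{thm:well} and $\mu=e^{-C/\delta}$, we have $\int V_-\ln_+^p(2V_-/\mu)\le C\delta^{1-p}$, while $\alpha N(\mu)\ge c/\delta$. This proves the first claim. For $\gamma\le\delta_0$ take $\delta=\gamma$. Then $\sum_k\mu_k^\gamma\ge\mu^\gamma N(\mu)\ge c/(\alpha\gamma)$ and $\int V_-^{1+\gamma}\le\pi\gamma$, which proves \eqref{optimal} in this range.

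For $\gamma>\delta_0$, \eqref{optimal} follows from the last claim. To prove that claim, take $V=-\chi_Q$ for a square $Q$. The Dirichlet energy of $N$ free anyons on $Q$ is at most $C(N+\alpha N^2)/|Q|$ \cite[Proposition 3.3]{LSe}. Hence
$$
\liminf_{|Q|\to\infty}\frac{-\cG(\mu)}{|Q|}\ge\frac c\alpha(1-\mu)_+^2 .
$$
For $\gamma>1$, use the identity in \eqref{AL} and Fatou's lemma. For $\gamma\le1$, note that $\mu_k\le1$, so that $\sum\mu_k^\gamma\ge-\cG(\frac12)$ by \eqref{G-sum}.
\end{proof}

\section*{Appendix: The almost-bosonic limit}

We prove Proposition~\ref{prop:limit}. The trial state is that of \cite{ALG}. For the lower bound we combine the Bogomolnyi factorization (see \cite{ALN}) with the quantum de Finetti theorem, which was applied to extended anyons in \cite{LR}. Here constants may depend on $\Omega$, $\cV$, $\beta$ and the functions chosen, but not on $N$ or $b$.

Identify $\R^2$ with $\C$. For $b\ge0$ put $K_b(z):=\chi_{\{|z|>b\}}/\bar z$ and
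$$
\cD_b:=2\bar\partial_1-\alpha\sum_{k\ge2}K_b(z_1-z_k),\qquad
\mathsf d_b(\varphi):=\big(2\bar\partial-\beta K_b*|\varphi|^2\big)\varphi .
$$
For $\Pi=-i\nabla+\bA$ one has $\|(\Pi_1+i\Pi_2)f\|^2=\|\Pi f\|^2+\int|f|^2\curl\bA$. Hence, for admissible $u$ and for $\varphi\in H_0^1(\Omega)$,
\begin{equation}\label{factorization}
\|D_1u\|^2=\|\cD_0u\|^2,\qquad\beta^{-1}\cF(\sqrt\beta\varphi)=\|\mathsf d_0(\varphi)\|^2+\int\cV|\varphi|^2 .
\end{equation}

\emph{Upper bound.} Let $\varphi\in C_0^\infty(\Omega)$ be normalized, $b:=N^{-2}$, and
$$
u:=F\varphi^{\otimes N},\qquad F:=\prod_{j<k}\min\{1,r_{jk}/b\}^\alpha .
$$
Since $\nabla u$ and all $u/r_{jk}$ are in $L^2$, cutting off near $\D$ approximates $u$ in energy by admissible functions. We have $\|u-\varphi^{\otimes N}\|^2\le CN^2b^2\to0$. So $\|u\|\to1$, and the potential energy per particle tends to $\int\cV|\varphi|^2$. Furthermore $\cD_0u=F\cD_b\varphi^{\otimes N}$ and $F\le1$. In the product state, at fixed $z_1$, the variance of $\alpha\sum_kK_b(z_1-z_k)$ is at most $C\alpha^2N\ln N\to0$. Hence $\|\cD_b\varphi^{\otimes N}\|\to\|\mathsf d_0(\varphi)\|$, and \eqref{factorization} gives the upper bound.

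\emph{Lower bound.} Let $u=u_N$ be normalized and admissible with $\cE(u)\le E_N[\cV_\alpha]+1\le CN$. Pass to a subsequence along which $\cE(u)/N$ tends to its lower limit. Let $\Gamma^{(k)}$ be the $k$-particle density matrix of $u$, with trace one. Since $\cV$ is bounded below,
$$
\|D_1u\|\le C,\qquad \Tr\big(\chi_{\Omega^c}(1+|\bx|^2)\Gamma^{(1)}\big)\le C\alpha .
$$
Let $\|\cdot\|_{(s)}$ be the norm which is $H^s$ in $z_1$ and $L^2$ in the other variables. We have $\|K_0-K_b\|_{3/2}=Cb^{1/3}$. H\"older's inequality in $z_1$, the embeddings $H^1\subset L^{12}$ and $L^{4/3}\subset H^{-1/2}$, and the diamagnetic inequality give
\begin{equation}\label{truncation}
\|(\cD_0-\cD_b)u\|_{(-1/2)}\le Cb^{1/3}.
\end{equation}
Taking $b=1$, we find $\|\bar\partial_1u\|_{(-1/2)}\le C$, and so $\|u\|_{(1/2)}\le C$. Thus $\Tr((\sqrt{1-\Delta}+|\bx|^2)\Gamma^{(1)})\le C$, and the $\Gamma^{(1)}$ are relatively compact in trace norm. In this situation the quantum de Finetti theorem (see \cite[Section 2]{LNR}) provides a subsequence and a probability measure $\mathbb P$ on the unit sphere of $L^2(\R^2)$ such that
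$$
\Gamma^{(k)}\to\int|\varphi^{\otimes k}\rangle\langle\varphi^{\otimes k}|\,d\mathbb P(\varphi)\qquad\text{in trace norm, for every }k .
$$
By the bounds above, $\mathbb P$-almost every $\varphi$ vanishes outside $\Omega$ and lies in $H^{1/2}\subset L^4$. For such $\varphi$, Young's inequality shows that $(K_b*|\varphi|^2)\varphi\to(K_0*|\varphi|^2)\varphi$ in $L^2$ as $b\to0$.

Let $P$ be an orthogonal projection of finite rank with range in $C_0^\infty(\R^2)$, acting on $z_1$. For $b>0$, $P\cD_b$ is the average over $k\ge2$ of the uniformly bounded operators $O_k:=P(2\bar\partial_1-\alpha(N-1)K_b(z_1-z_k))$. By symmetry and the convergence of $\Gamma^{(3)}$,
$$
\|P\cD_bu\|^2=\langle O_2u,O_3u\rangle+O(1/N)\ \to\ \int\|P\mathsf d_b(\varphi)\|^2\,d\mathbb P .
$$
By \eqref{truncation}, $\|\cD_0u\|\ge\|P\cD_bu\|-C_Pb^{1/3}$. We let $N\to\infty$, and then $b\to0$ using Fatou's lemma. Finally we let $P$ increase along a sequence whose ranges have union dense in $H^1(\R^2)$. This gives
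$$
\liminf\|\cD_0u\|^2\ge\int\|\mathsf d_0(\varphi)\|^2\,d\mathbb P .
$$
In particular $\bar\partial\varphi\in L^2$, and hence $\varphi\in H^1_0(\Omega)$, for almost every $\varphi$. Since $\cV_\alpha\ge\chi_\Omega\min\{\cV,t\}$ for $\alpha\le1/t$, monotone convergence in $t$ gives
$$
\liminf\Tr(\cV_\alpha\Gamma^{(1)})\ge\iint\cV|\varphi|^2\,d\mathbb P .
$$
Adding the last two inequalities and using \eqref{factorization} proves the lower bound. \qed

\end{document}
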